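\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{dsfont}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ind}{\mathds{1}}

\title[Limiting martingales of penalized GW processes]{The limiting martingales of penalized Galton-Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

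\begin{abstract}
We find all the martingales obtained by penalizing a super-critical Galton-Watson process with an arbitrary function of time and population size. The offspring distribution needs only a finite mean and a mild regularity property, which holds for instance if it is eventually non-increasing. The extremal martingales correspond to extinction and to the values of the Seneta-Heyde limit, with one more exactly when the offspring distribution is bounded or fails the $L\log L$ condition. Under a stronger regularity property, we characterize the weights for which the penalization converges. Without regularity, the classification can fail even for an entire generating function. This disproves a conjecture of Abraham and Delmas on the Martin boundary, which we prove for a class containing the Poisson distributions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Galton-Watson process (GW) $(Z_n)_{n\ge0}$ started from one individual, with a non-degenerate offspring distribution $q=(q_k,k\in\N)$ and generating function $f$. Except in Section \ref{sec:sub}, its mean $\mu$ lies in $(1,+\infty)$. We write $\kappa$ for the extinction probability and $(c_n)$ for the Seneta-Heyde norming, so that $Z_n/c_n$ converges a.s. to a variable $W$ which vanishes only on extinction. The sequence $c_n$ is of order $\mu^n$ exactly when the $L\log L$ condition $\sum_kq_kk\log k<+\infty$ holds. Background can be found in \cite{AH,AN}.

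Penalization, which Roynette, Vallois and Yor \cite{RVY} developed for Brownian motion, builds a martingale $(M_m)$ from a weight $\varphi\ge0$ through the formula
\begin{equation}\label{eq:limit}
\lim_{n\to+\infty}\frac{\E[\ind_\Lambda\,\varphi(n,Z_n)]}{\E[\varphi(n,Z_n)]}=\E[\ind_\Lambda M_m],\qquad\Lambda\in\F_m,
\end{equation}
where $\F_m$ describes the population up to generation $m$. Abraham and Debs \cite{AbDe} computed this limit for the weights $H_p(x)s^x$ and $H_p(x)e^{-\lambda x/\mu^n}$, where $H_p(x)=\binom xp$ and $q$ has a moment of order $p$. Their main theorem is that the second family gives new martingales, associated with trees carrying $p$ distinguished spines. A variant for marked trees is in \cite{ABoD}. We ask here which martingales arbitrary weights can produce, and for which weights the limit exists.

The first question amounts to finding the minimal space-time Martin boundary, whose study goes back to Athreya and Ney \cite{AN70}; see also Lootgieter \cite{Lo}, Cohn \cite{Co} and, in continuous time, Overbeck \cite{Ov}. The closest work is that of Abraham and Delmas \cite{AD}. They show that conditioning on $\{Z_n=a_n\}$, with $a_n>0$ and $a_n/c_n\to\theta\in[0,+\infty)$, leads to a martingale $M^\theta$. In the \emph{high regime} $a_n/c_n\to+\infty$, the results of \cite{ABD,AD} cover bounded and geometric distributions, and to our knowledge these are the only discrete-time super-critical cases where the whole boundary was known. It is conjectured in \cite[Sections 1.2 and 1.3]{AD} that the high regime gives no boundary point when $q$ is unbounded and $f$ is infinite at its radius of convergence. Heavy tails are left open there.

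Let $d$ be the period of $q$. We use two regularity conditions, in which $C$ and $k_0$ are constants and $j\equiv k\pmod d$:
\begin{align}
q_k&\le Cq_j&&\text{for }k_0\le j\le k\le2j;\tag{R}\label{R}\\
k^\alpha q_k&\le Cj^\alpha q_j&&\text{for }k_0\le j\le k,\text{ with some }\alpha>2.\tag{R$_+$}\label{R+}
\end{align}
Condition \eqref{R} holds as soon as $(q_k)$ is eventually non-increasing or regularly varying. Condition \eqref{R+} implies \eqref{R}. It holds for bounded, Poisson and negative binomial distributions, and when $(q_k)$ is regularly varying with index less than $-2$. Our results are the following.

\begin{itemize}
\item {\sl Classification} (Theorem \ref{thm:class}). Under \eqref{R}, with no moment assumption beyond the mean, the limits in \eqref{eq:limit} are exactly the mixtures, with a unique mixing measure, of the $M^\theta$ for $\theta\in[0,+\infty)$, of $\kappa^{Z_n-1}$ if $\kappa>0$, and of
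\[
M_n^\infty=\begin{cases}
\ind_{\{Z_n=\fb^n\}}/\P(Z_n=\fb^n)&\text{if the support of $q$ has a maximum $\fb$},\\
Z_n/\mu^n&\text{if the $L\log L$ condition fails}.
\end{cases}
\]
In the remaining case there is no martingale $M^\infty$.
\item {\sl Convergence} (Theorem \ref{thm:crit}). Under \eqref{R+}, the limit \eqref{eq:limit} exists if and only if the law of $Z_n/c_n$ under the weighted measure converges. Here extinction counts as a separate value, and $+\infty$ is allowed only for bounded $q$. The limit law is the mixing measure. The ``if'' part holds for every $q$ and contains the convergence theorem of \cite{AbDe} (Corollary \ref{cor:hilbert}).
\item {\sl The conjecture of \cite{AD}}. It is true when $q_{k+d}\le\rho q_k$ for some $\rho<1$ and all large $k$ (Corollary \ref{cor:root}). It is false in general, and so is the classification, even for arbitrarily light tails (Theorem \ref{thm:counter}).
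\end{itemize}
We do not know a necessary and sufficient condition on $q$ for the classification to hold, and we do not treat critical or infinite-mean processes.

The ``if'' part above follows easily from \cite{AD}. The new work concerns the high regime, where we compare probabilities by modifying trees instead of computing asymptotics. The main step holds for every unbounded $q$: a very large generation requires either very large first generations or a vertex $u$ with many more than $c_{|u|}$ children. Under \eqref{R}, such a vertex can make room for additional subtrees at a bounded cost, and this forces the martingale to be $Z_n/\mu^n$.

Section 2 fixes the notation and recalls the results that we use. Section 3 treats the weights that avoid the high regime, and Section 4 studies this regime. The main theorems are proved in Section 5 and carried over to sub-critical processes in Section 6. Three technical lemmas are proved in an appendix.

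\section{Notations}

\subsection{Trees and forests}

Trees are rooted and ordered. A vertex $u$ has a generation $|u|$ and a finite number $k_u$ of children. The size of generation $n$ is $Z_n$, and $\F_n$ is generated by the $k_u$ with $|u|<n$. A forest started at generation $m$ is a finite ordered list of trees whose roots are given generation $m$. It is encoded by its \emph{rows}, row $j$ being the ordered list of the $k_u$ with $|u|=j$. The only constraint is that the length of row $j+1$ equals the sum of row $j$.

\subsection{Galton-Watson trees}

Let $\P_{m,k}$ be the law of the GW forest with $k$ roots at generation $m$, and $\P=\P_{0,1}$. The probability of finitely many initial rows is the product of the $q_{k_u}$ over their entries. We denote by $\xi$ a variable with law $q$, by $\fa$ and $\fb\le+\infty$ the extremes of its support, and by $d$ the greatest common divisor of the differences of points of the support. The pair $(n,a)$ is \emph{accessible} if $\P(Z_n=a)>0$. In that case $a\equiv\fa^n\pmod d$, and we set $\P^{n,a}=\P(\,\cdot\,|Z_n=a)$.

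The letters $C$ and $\delta$ denote positive constants which may change from line to line. They depend only on $q$ and on parameters that have been fixed. We fix $\gamma\in(f'(\kappa),1)$. The iterates $f_n$ of $f$ converge to $\kappa$ on $[0,1)$, so the chain rule gives, for each $s\in[0,1)$,
\begin{equation}\label{eq:gamma}
f_n'(s)\le C\gamma^n.
\end{equation}

Choose $c_0\ge1$ with $e^{-1/c_0}>\kappa$ and define $(c_n)$ by $f(e^{-1/c_{n+1}})=e^{-1/c_n}$, so that $e^{-Z_n/c_n}$ is a martingale. We use the following classical facts \cite{AH}. We have $1<c_{n+1}/c_n\le\mu$ and $c_{n+1}/c_n\to\mu$. The ratio $c_n/\mu^n$ has a positive limit under the $L\log L$ condition, and tends to $0$ otherwise. The variable $W$ has an atom of mass $\kappa$ at $0$ and a positive continuous density $w$ on $(0,+\infty)$.

The local limit theorem of Dubuc and Seneta \cite{DS} states that $c_n\P(Z_n=y_n)\to d\,w(\theta)$ if $y_n\equiv\fa^n\pmod d$ and $y_n/c_n\to\theta\in(0,+\infty)$. Hence, for each $L>1$ and all large $n$,
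\begin{equation}\label{eq:DS}
\P(Z_n=y)\ge\delta/c_n\qquad\text{if }y\equiv\fa^n\ (\mathrm{mod}\ d)\text{ and }1/L\le y/c_n\le L.
\end{equation}

\subsection{Limiting martingales}

Let $\varphi\ge0$ satisfy $0<\E[\varphi(n,Z_n)]<+\infty$ for large $n$. The probability $\P_n^\varphi$ with density proportional to $\varphi(n,Z_n)$ is a mixture of the $\P^{n,a}$. We say that the penalization \emph{converges} if $\P_n^\varphi(\Lambda)$ has a limit for all $m$ and all $\Lambda\in\F_m$. As $\F_m$ is generated by a countable partition, the convergence then holds in total variation on $\F_m$, by Schur's theorem. The limit $\Q$ therefore has a density $M_m=h(m,Z_m)$ on $\F_m$, and $M$ is a nonnegative martingale with mean 1. Conversely, any such martingale is obtained with $\varphi=h$. We call these the \emph{limiting martingales}, and we set $h=0$ on inaccessible pairs.

With $w_k=\sum_{i=1}^k\binom ki\kappa^{k-i}w^{*i}$, we put
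\[
M_n^\theta=\frac{\mu^nw_{Z_n}(\mu^n\theta)}{w(\theta)}\quad(0<\theta<+\infty),\qquad
M_n^0=\begin{cases}Z_n\kappa^{Z_n-1}/f'(\kappa)^n&\text{if }\fa=0,\\ \ind_{\{Z_n=\fa^n\}}/\P(Z_n=\fa^n)&\text{if }\fa\ge1.\end{cases}
\]
If $\kappa>0$ we put $M_n^\dagger=\kappa^{Z_n-1}$, and $M^\infty$ is as in the introduction. Let $\Theta$ be the set of indices for which $M^\theta$ is defined. It is a subset of the compact space $[0,+\infty]\cup\{\dagger\}$, where $\dagger$ is isolated. Let $\Q^\theta$ be the measure associated with $M^\theta$. Finally, set $x_n(a)=a/c_n$ for $a>0$, $x_n(0)=\dagger$, and $X_n=x_n(Z_n)$.

\begin{theo}[Abraham and Delmas {\cite[Sections 1.1 and 1.2]{AD}}]\label{thm:AD}
Let $(n,a_n)$ be accessible pairs with $x_n(a_n)\to\theta$, where $\theta\ne\infty$ or $\fb<+\infty$. Then $M^\theta$ is a limiting martingale, and $\P^{n,a_n}\to\Q^\theta$ in total variation on each $\F_m$.
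\end{theo}

Here and below, $n$ may be restricted to a subsequence, since a subsequence can be completed within the same regime. We call $(a_n)$ a \emph{high sequence} if the pairs $(n,a_n)$ are accessible and $a_n/c_n\to+\infty$.

\section{Standard limiting martingales}

\subsection{Local estimates}

The next two lemmas are proved in the appendix. The first is a version of a concentration estimate of Fleischmann and Wachtel \cite{FW}.

\begin{lem}\label{lem:conc}
There is an integer $\ell$ such that, for every $n$, the atoms of a sum of $\ell$ independent variables with law $\P(Z_n\in\cdot\,|Z_n>0)$ have mass at most $C/c_n$.
\end{lem}

\begin{lem}\label{lem:lower}
Assume $\fb=+\infty$. If $n$ is large, $y\equiv\fa^n\pmod d$ and $x=y/c_n\in[1,e^n]$, then $\P(Z_n=y)\ge e^{-Cx^2}/c_n$.
\end{lem}

For a given horizon $n$, call a vertex \emph{prolific} if its subtree meets generation $n$. The number $R_j$ of prolific vertices in generation $j$ is non-decreasing in $j\le n$, and $R_n=Z_n$. We shall often use the following consequence of Lemma \ref{lem:conc}.
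\begin{itemize}
\item[$(\star)$] Select $\ell$ prolific vertices of generation $j$ by a rule, possibly random, which depends only on the set of prolific vertices of that generation. Given the selection and everything outside the selected subtrees, these subtrees are independent GW trees conditioned to reach generation $n$. So the conditional probability of $\{Z_n=a\}$ is at most $C/c_{n-j}$.
\end{itemize}

Given thresholds $b_j\in[\fa,+\infty]$, let $B_n$ be the event that $k_u\le b_{|u|}$ whenever $|u|<n$. Let $\tP_{m,k}$ be the law of the forest in which generation $j$ reproduces according to $q$ conditioned on $[0,b_j]$.

\begin{lem}\label{lem:upper}
Fix $\epsilon\in(0,1)$, $m\ge0$, $k\ge1$ and an integer $r\ge\max(k+1,2\ell/\epsilon)$. Let $J$ be the first generation with $R_J\ge r$. Then for $m<j\le n$,
\[
\P_{m,k}(Z_n=a,\,B_n,\,J=j)\le\frac{C\gamma^j}{c_{n-j}}\,\tP_{j-1,r}\bigl(Z_n\ge(1-\epsilon)a\bigr),
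\]
where $C$ does not depend on $n$, $j$, $a$ or the thresholds.
\end{lem}

\begin{proof}
With $g=(f_{j-1-m})^k$ and $s=f_{n-j+1}(0)\le\kappa$, we have
\[
\E_{m,k}\bigl[2^{-R_{j-1}}\ind_{\{R_{j-1}\ge1\}}\bigr]=g\bigl(\tfrac{1+s}2\bigr)-g(s).
\]
So \eqref{eq:gamma} gives $\P_{m,k}(1\le R_{j-1}<r)\le C\gamma^j$. Given $R_{j-1}=i$, the law of the forest of the $i$ prolific subtrees is at most $(1-\kappa)^{-i}\P_{j-1,i}$. It therefore remains to bound $\P_{j-1,i}(Z_n=a,B_n,R_j\ge r)$ for $i<r$.

On $\{R_j\ge r\}$, select $\ell$ prolific vertices of generation $j$ uniformly at random. Given the forest, the mean number of their descendants in generation $n$ is at most $\epsilon Z_n/2$. So this number is at most $\epsilon Z_n$ with probability at least $1/2$. By $(\star)$, the probability that we want is at most $C/c_{n-j}$ times that of the following event: outside the selected subtrees, the thresholds are respected before generation $n$ and there are at least $(1-\epsilon)a$ vertices in generation $n$. Redrawing from the conditioned law every offspring number that exceeds its threshold yields a forest with law $\tP_{j-1,i}$, in which these vertices are still present. We conclude by monotonicity in $i$.
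\end{proof}

Since $c_n\le\mu^jc_{n-j}$ and $\mu^j/c_j=e^{o(j)}$, we have
\begin{equation}\label{eq:sum}
\frac{\gamma^j}{c_{n-j}\,c_{j-1}}\le\frac{C\gamma^{j/2}}{c_n}\cdot
\end{equation}
Apply the lemma with infinite thresholds, $(m,k)=(0,1)$, $\epsilon=1/2$ and $r=4\ell$. Fix $\eta>0$ and let $a\ge\max(4\ell,\eta c_n)$. Markov's inequality for the martingale $1-e^{-Z_n/c_n}$ gives $\P_{j-1,r}(Z_n\ge a/2)\le C/c_{j-1}$. Summing over the values of $J$, we get for $j\le n$
\begin{equation}\label{eq:few}
\P(Z_n=a,\,R_j<4\ell)\le C\gamma^{j/2}/c_n.
\end{equation}

\subsection{The limit for a general weight}

The next lemma identifies mixing measures. It is stated in \cite{AD} for $\theta\in(0,+\infty)$, and we include a proof.

\begin{lem}\label{lem:X}
Let $\theta\in\Theta$. Under $\Q^\theta$, $X_n$ converges to $\theta$ in probability, and a.s. if $\theta\ne\infty$. Hence, if $\Q=\int\Q^\theta\,\nu(d\theta)$, then $\nu$ is the limit law of $X_n$ under $\Q$.
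\end{lem}

\begin{proof}
The claim is clear for $\theta=\dagger$ and for the regular $\fa$-ary and $\fb$-ary trees. For $\theta=0=\fa$, the bound $\Q^0(Z_n>\epsilon c_n)\le f'(\kappa)^{-n}\sup_{k>\epsilon c_n}k\kappa^{k-1}$ is summable. If the $L\log L$ condition fails, then $\Q^\infty(Z_n\le xc_n)\le xc_n/\mu^n\to0$.

Let $\theta\in(0,+\infty)$ and $a_n/c_n\to\theta$, so that $\P(Z_n=a_n)\ge\delta/c_n$. Put $\Delta_{m,n}=\max_{m\le i\le n}|Z_i/c_i-Z_n/c_n|$. By Theorem \ref{thm:AD}, it is enough to prove that $\limsup_n\P^{n,a_n}(\Delta_{m,n}>\epsilon)\to0$ as $m\to+\infty$. By \eqref{eq:few} and Theorem \ref{thm:AD}, we can fix $j$ and then $K$ so that $\{R_j\ge4\ell,Z_j\le K\}$ has probability as close to 1 as we wish under $\P^{n,a_n}$, for large $n$. On this event, $\Delta_{m,n}>\epsilon$ implies that the same quantity exceeds $\epsilon/K$ for one of the subtrees rooted in generation $j$. Applying $(\star)$ to $\ell$ other prolific vertices gives
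\[
\P(Z_n=a_n,\,R_j\ge4\ell,\,Z_j\le K,\,\Delta_{m,n}>\epsilon)\le\frac{CK\mu^j}{c_n}\,\P_{j,1}(\Delta_{m,n}>\epsilon/K).
\]
The last probability tends to $0$ as $m\to+\infty$, uniformly in $n\ge m$, because $Z_i/c_i$ converges a.s.
\end{proof}

From now on, $\nu_n$ denotes the law of $X_n$ under $\P_n^\varphi$.

\begin{theo}\label{thm:suff}
Suppose that $\nu_n$ converges weakly to $\nu$ on $[0,+\infty]\cup\{\dagger\}$, and that $\nu(\{\infty\})=0$ or $\fb<+\infty$. Then the penalization converges, with $M_m=\int M_m^\theta\,\nu(d\theta)$.
\end{theo}

\begin{proof}
By Skorokhod's theorem, there are variables $A_n$, distributed as $Z_n$ under $\P_n^\varphi$, such that $x_n(A_n)$ converges a.s. to a variable with law $\nu$. Since $\P_n^\varphi(\Lambda)$ is the mean of $\P^{n,A_n}(\Lambda)$, Theorem \ref{thm:AD} and dominated convergence give the result.
\end{proof}

\begin{cor}\label{cor:hilbert}
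Let $\varphi(n,x)=H_{p_n}(x)e^{-\lambda_nx/c_n}$ with $p_n\ge1$. The penalization converges in each of the following cases, with no moment assumption beyond the mean.
\begin{itemize}
\item If $p_n=p$ and $\lambda_n\to\lambda\in(0,+\infty)$, with $\nu(d\theta)$ proportional to $\theta^pe^{-\lambda\theta}w(\theta)\,d\theta$.
\item If $p_n=p$ and $\lambda_n\to+\infty$, with limit $M^0$.
\item If $p_n\to+\infty$, $p_n=o(c_n)$ and $p_n/\lambda_n\to\theta\in(0,+\infty)$, with limit $M^\theta$.
\end{itemize}
\end{cor}

\begin{proof}
For integers $x\ge0$ we have $(x-p)_+^p\le p!H_p(x)\le x^p$. The first case follows by bounded convergence. In the second, comparing the weights on $\{Z_n>\epsilon c_n\}$ and on $\{\epsilon c_n/4\le Z_n\le\epsilon c_n/2\}$ gives $\nu_n((\epsilon,+\infty))\le Ce^{-\lambda_n\epsilon/2}$ for large $n$. In the third, $p_n^{-1}\log(p_n!\,\varphi(n,xc_n)/c_n^{p_n})$ is at most $\log x-\lambda_nx/p_n$, and converges locally uniformly on $(0,+\infty)$ to $\log x-x/\theta$. This function has a unique maximum at $\theta$. As $w>0$, Laplace's method gives $\nu_n\to\delta_\theta$.
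\end{proof}

\begin{rem}
By uniform integrability, the first case extends to $\lambda_n=0$ when $q$ has a moment of order $p$ and satisfies the $L\log L$ condition. We thus recover the martingales of \cite{AbDe}. Once types are forgotten, their $p$-spine tree is a mixture of the $\Q^\theta$.
\end{rem}

\section{The high regime}

In this section $\fb=+\infty$, and no regularity is assumed. The \emph{score} of a vertex is $\sigma(u)=k_u/c_{|u|}$. Among the vertices with $|u|<n$, let $S_n$ be the largest score and $F_n$ the number of scores larger than 1.

\subsection{Existence of a large score}

\begin{prop}\label{prop:key}
Fix $K\ge1$. For all accessible $(n,a)$ with $n\ge2$ and $\theta=a/c_n$ large enough,
\[
\P^{n,a}\bigl(Z_2\le K,\ S_n\le(\log\theta)^3\bigr)\le e^{-\sqrt\theta}.
\]
\end{prop}

The idea is that a forest with small scores grows in small steps. We can stop its large deviation early, and make up for the missing part by planting the forest one generation sooner.

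\begin{proof}
Put $A=(\log\theta)^3$. If the event is not empty, then $\theta\le(Ac_n)^n$, which gives $\log\theta\le Cn^2$. We may thus assume that $A\le Cn^6$. In particular $n$ is large.

\medskip
{\sl Step 1: truncation.} We adapt the truncation construction of the Seneta-Heyde norming, see \cite{AH}. Let $\fm(x)=\E[\xi\,|\,\xi\le x]$. Fix $\beta_0\ge1$ with $\P(\xi\le\beta_0)\ge1/2$ and $\mu_0:=\fm(\beta_0)>1$, and set $\beta_{j+1}=\fm(\beta_j)\beta_j$. Then $\mu_0\le\beta_{j+1}/\beta_j\le\mu$, so $\sum_j(x\wedge\beta_j)^2/\beta_j\le Cx$. Therefore
\[
\varepsilon_s:=2\sum_{j\ge s}\frac{\E[(\xi\wedge\beta_j)^2]}{\beta_j}
\]
is finite and tends to $0$ as $s\to+\infty$.

Take the thresholds $b_j=\beta_{s+j}$. Under $\tP$, the process $Z_j/b_j$ is a martingale. Its conditional variance at step $j$ is $v_jZ_j/b_j$, where
\[
v_j=b_j\,\mathrm{Var}(\xi\,|\,\xi\le b_j)/b_{j+1}^2,\qquad\sum_jv_j\le\varepsilon_s.
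\]
On $\F_n$, the density of $\P(\cdot\cap B_n)$ with respect to $\tP$ is
\begin{equation}\label{eq:dens}
\prod_{j<n}\P(\xi\le b_j)^{Z_j}\ge\exp\Bigl(-\varepsilon_s\max_{j<n}Z_j/b_j\Bigr).
\end{equation}

For $s=0$, the martingale is bounded in $L^2$, so its limit is positive with positive probability. By \eqref{eq:dens}, $Z_j/\beta_j$ also converges in $(0,+\infty)$ with positive probability under $\P$. Hence $\beta_j/c_j$ converges in $(0,+\infty)$. We also obtain $\delta_0>0$ such that
\begin{equation}\label{eq:grow}
\tP_{2,1}(Z_j\ge\delta_0c_j)\ge\delta_0\qquad\text{for all }j\ge2.
\end{equation}
By stochastic monotonicity, \eqref{eq:grow} holds for every $s$.

Now let $s$ be the least integer such that $b_j\ge Ac_j$ for all $j$. Then $s\le C\log A$, and $s\to+\infty$ with $\theta$. Thus $b_j\le A^Cc_j$, and $x:=a/b_n\ge\theta/A^C$.

\medskip
{\sl Step 2: an upper bound.} Let $\epsilon=(1-1/\mu_0)/2$, fix an integer $r\ge\max(K+1,2\ell/\epsilon)$, and set $u_j=\tP_{j,r}(Z_n\ge(1-\epsilon)a)$. Markov's inequality gives $c_ju_j\le1$ for large $\theta$. By \eqref{eq:grow}, with probability at least $\delta_0^r$ under $\tP_{2,r}$, generation $j$ contains $\lceil\delta_0c_j\rceil$ disjoint groups of $r$ vertices. So
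\[
u_2\ge\delta_0^r\bigl(1-e^{-\delta_0c_ju_j}\bigr)\ge\delta\,c_ju_j.
\]
Lemma \ref{lem:upper} with $m=2$, together with \eqref{eq:sum}, now gives
\begin{equation}\label{eq:up}
\P(Z_n=a,\,Z_2\le K,\,S_n\le A)\le C\sum_{j=3}^n\frac{\gamma^ju_{j-1}}{c_{n-j}}\le\frac{Cu_2}{c_n}\cdot
\end{equation}

\medskip
{\sl Step 3: stopping early.} Under $\tP_{2,r}$, reveal the offspring numbers of generations $2,\ldots,n$ one at a time, in breadth-first order. Call a vertex active if it is born but not yet revealed. Let $Y_t$ be the sum of $1/b_{|u|}$ over the active vertices after $t$ steps. This is a martingale with increments bounded by 1. It equals $Z_j/b_j$ when the exploration of generation $j$ begins, and it ends at $Z_{n+1}/b_{n+1}$.

Put $x'=a/b_{n+1}$, so that $x/\mu\le x'\le(1-2\epsilon)x$. Let $T$ be the first time at which $Y\ge x'-2L$, where $L\ge3$ is a constant chosen in Step 4. For large $\theta$, we have $x'-2L\le Y_T\le x'-2L+1$ on $\{T<+\infty\}$.

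If $Z_n\ge(1-\epsilon)a$, then $T<+\infty$, and after $T$ the martingale climbs by at least $\epsilon x$ to reach $(1-\epsilon)x$. Until it does so, its conditional variances add up to at most $\varepsilon_sx$. By Freedman's inequality \cite{Fr}, a martingale with increments at most 1 climbs by $y$, while its conditional variances add up to at most $v$, with probability at most $(ev/y)^y$. Hence, for large $\theta$,
\begin{equation}\label{eq:free}
u_2\le(e\varepsilon_s/\epsilon)^{\epsilon x}\,\tP_{2,r}(T<+\infty)\le e^{-2x}\,\tP_{2,r}(T<+\infty).
\end{equation}

\medskip
{\sl Step 4: staying near the level $x'$.} Condition on the exploration up to $T<+\infty$. The remaining increment of $Y$ is a sum $D$ of independent centered variables $D_u$, one for each active vertex of generation at most $n$. Its variance $\varsigma^2$ is at most $\varepsilon_sY_T\le x$.

For such a vertex $u$ of generation $j$, let $b_iU_i$ be the number of its descendants in generation $i$, and let $V=\sum_{i=j}^nv_i\le1$. The variable $D_u$ is the final value of a martingale with increments bounded by 1 and with bracket $\langle D_u\rangle=\sum_{i=j}^nv_iU_i$. We have $\tE[D_u^2]=V/b_j$ and $\tE[U_i^2]\le2/b_j$, whence $\tE[\langle D_u\rangle^2]\le2\tE[D_u^2]$. The Burkholder-Rosenthal inequality \cite{Bu} then gives
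\[
\tE[D_u^4]\le C\,\tE[\langle D_u\rangle^2]+C\,\tE[D_u^2]\le C\,\tE[D_u^2].
\]
By Cauchy-Schwarz, $\tE[|D_u|^3]\le C\tE[D_u^2]$, with an absolute constant.

By the Berry-Esseen theorem, the distribution function of $D/\varsigma$ is within $C/\varsigma$ of the Gaussian one. So, for a large absolute constant $L$, the event $\{|D|\le L\}$ has probability at least $1/\varsigma$ when $\varsigma>L/2$. When $\varsigma\le L/2$, it has probability at least $3/4$ by Chebyshev's inequality. In both cases its probability is at least $1/\sqrt x$. By Kolmogorov's inequality, $Y$ exceeds $2x$ with probability at most $1/x$. Using \eqref{eq:dens} and then \eqref{eq:free}, we obtain for large $\theta$
\begin{equation}\label{eq:window}
\P_{2,r}\Bigl(L-1\le\frac{a-Z_{n+1}}{b_{n+1}}\le3L\Bigr)\ge\frac{e^{-2\varepsilon_sx}}{2\sqrt x}\,\tP_{2,r}(T<+\infty)\ge e^xu_2.
\end{equation}

\medskip
{\sl Step 5: planting one generation sooner.} The law of $Z_{n+1}$ under $\P_{2,r}$ is that of $Z_n$ under $\P_{1,r}$. Fix $K'>r$ with $q_{K'}>0$. We realize $\{Z_n=a\}$ under $\P$ as follows. The root has $K'$ children. The number of descendants of the first $r$ children in generation $n$ falls in the window of \eqref{eq:window}. The next $K'-r-1$ children have at most $b_{n+1}$ such descendants in total, which has probability at least $1/2$ since $b_{n+1}\ge Ac_{n+1}$. The last child supplies the exact remainder $y$.

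This remainder satisfies $y\equiv\fa^{n-1}\pmod d$ and $1\le y/c_{n-1}\le A^C\le e^{n-1}$. So Lemma \ref{lem:lower} gives
\[
\P(Z_n=a)\ge\delta\,e^{x-A^C}u_2/c_n.
\]
Comparing with \eqref{eq:up}, the conditional probability of the statement is at most $Ce^{A^C-\theta/A^C}$. This is less than $e^{-\sqrt\theta}$ for large $\theta$.
\end{proof}

\subsection{The number of large scores}

\begin{prop}\label{prop:count}
For all $K,L\ge1$ and every high sequence,
\[
\lim_{n\to+\infty}\P^{n,a_n}\bigl(Z_2\le K,\ S_n\le L\log(2+F_n)\bigr)=0.
\]
\end{prop}

\begin{proof}
Write $a=a_n$ and $\theta=a/c_n$. By Proposition \ref{prop:key}, we may restrict ourselves to $\{S_n>(\log\theta)^3\}$. If $\theta>e^n$, then $S_n>n^3$. Since $F_n\le n(S_nc_n)^n$, we get $\log(2+F_n)\le CS_n^{2/3}$, which settles this case. If $\theta\le e^n$, it suffices to show that $\P^{n,a}(F_n\ge\theta^4)\to0$.

Let $\pi_j=\P(\xi>c_j)$. As $\mu$ is finite, we can fix $\eta\in(0,1)$ with $6\eta\sum_jc_j\pi_j\le1$. For $\lambda\in[0,1]$, Jensen's inequality gives $\E[e^{-\lambda\xi/c_{j+1}}]\le e^{-\lambda/c_j}$, and so
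\[
\E\bigl[e^{\eta\ind_{\{\xi>c_j\}}-\lambda\xi/c_{j+1}}\bigr]\le e^{-\lambda/c_j}+2\eta\pi_j\le e^{-(\lambda-6\eta c_j\pi_j)/c_j}.
\]
Conditioning successively on $\F_{n-1},\ldots,\F_0$ yields $\E[e^{\eta F_n-Z_n/c_n}]\le1$. Thus
\begin{equation}\label{eq:F}
\P(F_n\ge\theta^4/2,\ Z_n\le2a)\le e^{2\theta-\eta\theta^4/2}.
\end{equation}

Let $j=\lfloor\theta^3\rfloor$. We claim that
\begin{equation}\label{eq:Floc}
\P(Z_n=a,\,F_n\ge\theta^4)\le\frac C{c_n}\Bigl(\gamma^{j/2}+\mu^je^{2\theta-\eta\theta^4/2}\Bigr).
\end{equation}
If $j\ge n$, this follows from \eqref{eq:F} and $c_n\le C\mu^j$. If $j<n$, the event $\{R_j<4\ell\}$ is handled by \eqref{eq:few}. On its complement, select $\ell$ prolific vertices of generation $j$ uniformly at random. With probability at least $1/2$, their subtrees contain at most half of the vertices counted by $F_n$.

Let $E$ be the event that $R_j\ge4\ell$ and that, outside the selected subtrees, there are at least $\theta^4/2$ counted vertices and at most $a$ vertices of generation $n$. By $(\star)$, the contribution of $\{R_j\ge4\ell\}$ is at most $C\P(E)/c_{n-j}$. Given $E$, the selected subtrees have at most $a$ vertices in generation $n$ with probability at least $1/2$, for large $\theta$. So $\P(E)$ is at most twice the left side of \eqref{eq:F}. This proves \eqref{eq:Floc}, and we conclude with the bound $\P(Z_n=a)\ge e^{-C\theta^2}/c_n$ of Lemma \ref{lem:lower}.
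\end{proof}

\section{All the limiting martingales}

\subsection{The classification}

\begin{theo}\label{thm:class}
Assume \eqref{R}. The limiting martingales are exactly the processes
\[
M_n=\int_\Theta M_n^\theta\,\nu(d\theta),
\]
where $\nu$ is a probability measure on $\Theta$. The measure $\nu$ is unique: it is the limit law of $X_n$ under $\Q$. In particular, the extremal limiting martingales are the $M^\theta$, $\theta\in\Theta$.
\end{theo}

\begin{proof}
Mixtures are limiting martingales, and uniqueness is Lemma \ref{lem:X}. For existence, we start with the usual backward martingale argument, see \cite{Dy}. Let $M$ be a limiting martingale and $\mathscr G_n=\sigma(Z_i,i\ge n)$. For $\Lambda\in\F_m$ and $n\ge m$, we have $\Q(\Lambda|\mathscr G_n)=\P^{n,Z_n}(\Lambda)$. This converges $\Q$-a.s. to $\Q(\Lambda|\mathscr G_\infty)$, where $\mathscr G_\infty=\bigcap_n\mathscr G_n$.

Let $X=\dagger$ on extinction and $X=\liminf Z_n/c_n$ otherwise. Theorem \ref{thm:AD}, applied along a subsequence on which $X_n\to X$, shows that $\Q(\Lambda|\mathscr G_\infty)=\Q^X(\Lambda)$ on $\{X\ne\infty\}$, and everywhere if $\fb<+\infty$.

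It remains to treat the case $\fb=+\infty$ and $\Q(X=\infty)>0$. By the Markov property, $\Q(\,\cdot\,|X=\infty)$ is again associated with a limiting martingale. So we may assume that
\begin{equation}\label{eq:high}
\fb=+\infty\qquad\text{and}\qquad Z_n/c_n\to+\infty\quad\Q\text{-a.s.}
\end{equation}
We use the following three lemmas, which are proved after this theorem.

\begin{lem}\label{lem:mono}
Under \eqref{R} and \eqref{eq:high}, there is $C_0$ such that $h(m,k)\le C_0h(m,k')$ for all accessible $(m,k)$ and $(m,k')$ with $m\ge2$ and $k\le k'$.
\end{lem}

\begin{lem}\label{lem:dom}
If \eqref{eq:high} and the conclusion of Lemma \ref{lem:mono} hold, then $M_m\le CZ_m/\mu^m$ for all $m$.
\end{lem}

\begin{lem}\label{lem:min}
If the $L\log L$ condition fails, then $Z_m/\mu^m$ is the only limiting martingale bounded by a multiple of $Z_m/\mu^m$.
\end{lem}

By the first two, $M_m\le CZ_m/\mu^m$. Under the $L\log L$ condition, the Kesten-Stigum theorem shows that $M$ is uniformly integrable. Then $\Q\ll\P$, which contradicts \eqref{eq:high}. Otherwise $M=M^\infty$ by the third lemma.
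\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
Let $k<k'$, so that $k'-k\in d\N$. Choose $L\ge\max(1,k_0)$ such that, with probability at least $1/2$ under $\P_{m,k'-k}$, we have $Z_{j+1}\le Lc_j$ for all $j\ge m$. Consider forests given by their rows $m,\ldots,n-1$. In a forest $\bt$, give the vertex $u$ the mass
\[
\omega(\bt,u)=e^{\sigma(u)/L}\ind_{\{\sigma(u)>L\}},
\]
and let $\Omega(\bt)$ be the total mass. Call $u$ \emph{big} if $\sigma(u)>2L$. Call $\bt$ \emph{good} if $\Omega(\bt)>0$ and the big vertices carry at least half of $\Omega(\bt)$.

The vertices that are not big carry a mass at most $e^2F_n$. So $\bt$ is good as soon as $S_n>L(2+\log(1+F_n))$. Graft $\bt$ on a fixed tree of positive probability with $Z_m=k$. Proposition \ref{prop:count} then shows that, along any high sequence,
\begin{equation}\label{eq:bad}
\P_{m,k}(Z_n=a_n,\text{ not good})=o\bigl(\P(Z_n=a_n)\bigr).
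\end{equation}

Consider triples $(\bt,u,\bt')$ of the following kind. The forest $\bt$ is good, with $k$ roots and $Z_n=a$. The vertex $u$ is big, and $j$ is its generation. The forest $\bt'$ has $k'-k$ roots, is given by its rows $m,\ldots,j$, and satisfies $Z_{i+1}\le Lc_i$ for $m\le i\le j$. Let $y\in d\N$ be the sum of row $j$ of $\bt'$.

Define $\hat\bt$ by appending the rows of $\bt'$ to the corresponding rows of $\bt$, and replacing $k_u$ by $k_u-y$. The sum of row $j$ is unchanged, so the later rows of $\bt$ can be kept. Thus $\hat\bt$ is a forest with $k'$ roots and $Z_n=a$. The map $(\bt,u,\bt')\mapsto(\hat\bt,u)$ is injective, because $\bt'$ consists of the last $k'-k$ trees of $\hat\bt$ up to row $|u|$.

Write $\P(\bt)$ for the product of the $q_{k_v}$ over the entries of $\bt$. Since $y\le Lc_j<k_u/2$, and since the vertices of $\bt'$ have no mass,
\[
\P(\bt)\P(\bt')\le C_R\,\P(\hat\bt),\qquad\omega(\bt,u)\le e\,\omega(\hat\bt,u),\qquad\Omega(\hat\bt)\le\Omega(\bt),
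\]
where $C_R$ is the constant of \eqref{R}. It follows that
\begin{align*}
\tfrac14\,\P_{m,k}(Z_n=a,\text{ good})&\le\sum_{(\bt,u,\bt')}\P(\bt)\P(\bt')\frac{\omega(\bt,u)}{\Omega(\bt)}\\
&\le eC_R\sum_{(\hat\bt,u)}\P(\hat\bt)\frac{\omega(\hat\bt,u)}{\Omega(\hat\bt)}\le eC_R\,\P_{m,k'}(Z_n=a).
\end{align*}

By \eqref{eq:high}, there is a sequence $y_n$ with $y_n/c_n\to+\infty$ and $\Q(Z_n\le y_n)\to0$. In the sum $h(m,k)=\sum_a\P_{m,k}(Z_n=a)h(n,a)$, the terms with $a\le y_n$ contribute at most $\Q(Z_n\le y_n)/\P(Z_m=k)$. The estimate \eqref{eq:bad} is uniform over $a>y_n$, as it holds along every high sequence. Since $\E[h(n,Z_n)]=1$, the other terms contribute at most $4eC_R\,h(m,k')+o(1)$. We let $n\to+\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Fix $l$ with $\mu^l>3$, and let $m>l$ and $k\ge1$. We first show that, if $y_n/c_n\to+\infty$,
\begin{equation}\label{eq:tail}
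\limsup_{n\to+\infty}\frac{\P_{m,k}(Z_n\ge y_n)}{\P(Z_n\ge y_n)}\le k\mu^{l-m}.
\end{equation}
Put $\pi=\P(Z_n\ge y_n)$, which tends to $0$, and $\pi_i=\P_{m,i}(Z_n\ge y_n/3)$. By the law of large numbers, a population of size at least $y_n/3$ exceeds $y_n$ after $l$ more generations with probability tending to 1. Hence
\[
\pi\ge(1-o(1))\,\P(Z_{n-l}\ge y_n/3)=(1-o(1))\,\E[\pi_{Z_{m-l}}].
\]
As $\P(Z_{m-l}\ge k)>0$, this gives $\pi_k=O(\pi)$. As $\E[\pi_{Z_{m-l}}]\ge\E[1-(1-\pi_1)^{Z_{m-l}}]\sim\mu^{m-l}\pi_1$, it also gives $\pi_1\le(1+o(1))\mu^{l-m}\pi$.

If $k$ nonnegative numbers add up to at least $y_n$, then either one of them is at least $y_n/3$, or the list can be cut in two parts whose sums are both at least $y_n/3$. Therefore $\P_{m,k}(Z_n\ge y_n)\le k\pi_1+k\pi_k^2$, and \eqref{eq:tail} follows.

Let $g_n(a)$ be the infimum of $h(n,a')$ over the accessible $(n,a')$ with $a'\ge a$. This function is non-decreasing, and $g_n\le h(n,\cdot)\le C_0g_n$ on accessible pairs. For fixed $x>0$,
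\[
g_n(xc_n)\,\P(xc_n\le Z_n\le2xc_n)\le\Q(Z_n\le2xc_n)\longrightarrow0.
\]
As $w>0$, we get $g_n(xc_n)\to0$. So there are integers $y_n$ with $y_n/c_n\to+\infty$ and $g_n(y_n)\to0$. For accessible $(m,k)$,
\[
h(m,k)\le C_0\,g_n(y_n)+C_0\sum_{y>y_n}\bigl(g_n(y)-g_n(y-1)\bigr)\P_{m,k}(Z_n\ge y).
\]
The same sum with $\P$ in place of $\P_{m,k}$ is at most $\E[g_n(Z_n)]\le1$. So \eqref{eq:tail} yields $h(m,k)\le C_0\mu^lk/\mu^m$ for $m>l$. Also $h(m,0)=0$ by \eqref{eq:high}. The martingale property extends the bound to $m\le l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:min}]
We use the description of $\Q^\infty$ as a GW with immigration \cite{LPP}. Under $\Q^\infty$, $Z_{n+1}$ is the sum of a size-biased copy $\hat\xi_n$ of $\xi$ and of $Z_n-1$ copies of $\xi$, all independent. Since $\E[\log\hat\xi_0]=+\infty$, the Borel-Cantelli lemma shows that $Z_n\ge\mu^{3n}$ infinitely often, from any starting point. If $h(n,k)\le Ck/\mu^n$, then $g(n,k)=\mu^nh(n,k)/k$ is a bounded space-time harmonic function for this chain.

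Let $(m,k)$ and $(m,k')$ be accessible, with $1\le k<k'$. Let $Z$ be the chain started from $(m,k)$, and let $Z'$ be an independent GW with law $\P_{m,k'-k}$. Then $Z+Z'$ is the chain started from $(m,k')$. For large $n_0$, let $T$ be the first $n\ge n_0$ with $Z_n\ge\mu^{3n}$. By optional stopping,
\[
g(m,k')-g(m,k)=\E\bigl[g(T+1,Z_{T+1}+Z'_{T+1})-g(T+1,Z_{T+1})\bigr].
\]
Shifting a sum of $N$ independent copies of $\xi$ by $d$ changes its law by at most $C/\sqrt N$ in total variation (Mineka's coupling, see \cite{Li}). As $Z'_{T+1}\in d\N$, conditioning on $Z'$, $T$ and $Z_T$ gives
\[
|g(m,k')-g(m,k)|\le C\sum_{n\ge n_0}\mu^{-3n/2}\,\E[Z'_{n+1}].
\]
This tends to $0$ as $n_0\to+\infty$. So $g(m,\cdot)$ is constant, and the constant is 1 because $\E[M_m]=1$.
\end{proof}

\subsection{A criterion for convergence}

\begin{theo}\label{thm:crit}
Assume \eqref{R+}. The penalization by $\varphi$ converges if and only if $\nu_n$ converges weakly to a probability measure $\nu$ carried by $\Theta$. The limiting martingale is then $\int M_n^\theta\,\nu(d\theta)$.
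\end{theo}

Note that \eqref{R+} implies the $L\log L$ condition, so that $\infty\in\Theta$ only if $\fb<+\infty$. The proof rests on moving a large offspring number to the root. Let $\Gamma_j$ be the largest offspring number in generation $j$.

\begin{lem}\label{lem:move}
Let $j,K,L\ge1$ and $N_0,\eta>0$. Suppose that, for all $k\le K$ and $N\ge N_0$ in the support of $q$,
\begin{equation}\label{eq:move}
q_N\le\eta\sum_{i\in d\N}q_{k+i}\,\P_{0,i}(Z_j=N-\fa).
\end{equation}
Then $\P^{n,a}(Z_1\le K,\,Z_j\le L,\,\Gamma_j\ge N_0)\le L\eta/q_\fa$ for all accessible $(n,a)$ with $n>j$.
\end{lem}

\begin{proof}
By the Markov property, we may take $n=j+1$. Replace by $\fa$ an entry $N\ge N_0$ of row $j$. There are at most $L$ possible positions for this entry, so
\begin{align*}
\P(Z_1=k,Z_j\le L,\Gamma_j\ge N_0,Z_{j+1}=a)&\le\frac{Lq_k}{q_\fa}\sum_{N\ge N_0}q_N\,\P_{0,k}(Z_j=a-N+\fa)\\
&\le\frac{L\eta q_k}{q_\fa}\sum_iq_{k+i}\,\P_{0,k+i}(Z_j=a).
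\end{align*}
The last sum is at most $\P(Z_{j+1}=a)$. We conclude by summing over $k$.
\end{proof}

\begin{lem}\label{lem:early}
Assume \eqref{R+} and $\fb=+\infty$. For every $A>0$, there is a sequence $\delta_j\to0$ such that $\limsup_n\P^{n,a_n}(S_j\le A)\le\delta_j$ for every high sequence.
\end{lem}

\begin{proof}
We may take $A$ and $j$ large. Recall that $c_i$ is of order $\mu^i$, and put $\epsilon=(\alpha-2)/2$. Let $T$ be the first generation containing a score larger than $A$. On $\{S_j\le A\}$, we have $T\ge j$ and $Z_1,Z_2\le K$ for some $K=K(A)$. By Proposition \ref{prop:key}, $\P^{n,a_n}(T\ge n)\to0$.

Let $j\le i<n$. The Markov property and Proposition \ref{prop:key}, applied at time $i$, give
\[
\P^{n,a_n}\bigl(T=i,\ Z_i>\mu^{(1+\epsilon)i}\bigr)\le\exp(-\delta\mu^{\epsilon i/2}).
\]
Next, take $k\le K$ and $N\ge Ac_i$ in the support of $q$. For $i'\in d\N$ with $k_0\le i'\le2N/\mu^i$, condition \eqref{R+} gives $q_{k+i'}\ge\delta\mu^{\alpha i}q_N$. By Lemma \ref{lem:renewal} of the appendix, \eqref{eq:move} therefore holds at generation $i$, with $N_0=Ac_i$ and $\eta=C\mu^{(1-\alpha)i}$. Lemma \ref{lem:move} yields
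\[
\P^{n,a_n}\bigl(T=i,\ Z_i\le\mu^{(1+\epsilon)i}\bigr)\le C\mu^{-\epsilon i}.
\]
Both bounds are summable over $i\ge j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The condition is sufficient by Theorem \ref{thm:suff}. Conversely, suppose that $\P_n^\varphi$ converges to $\Q$. Let $\nu'$ be a limit point of $(\nu_n)$ on the compact space $[0,+\infty]\cup\{\dagger\}$.

Suppose that $\fb=+\infty$ and $\eta=\nu'(\{\infty\})>0$. Along a subsequence, $\P_n^\varphi(Z_n\ge y_n)\ge\eta/2$ for some $y_n$ with $y_n/c_n\to+\infty$. Lemma \ref{lem:early} gives $\Q(S_j\le A)\le1-\eta/2+\delta_j$, and so $\Q(\sup_jS_j\le A)\le1-\eta/2$ for every $A$. But $Z_n/c_n$ is $\Q$-a.s. bounded, by Theorem \ref{thm:class} and Lemma \ref{lem:X}. Thus $\sup_jS_j<+\infty$ a.s., which is a contradiction.

So Theorem \ref{thm:suff} applies along the subsequence and gives $\Q=\int\Q^\theta\,\nu'(d\theta)$. By Lemma \ref{lem:X}, this determines $\nu'$.
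\end{proof}

We can now prove the conjecture of \cite{AD} for a class containing the Poisson and negative binomial distributions.

\begin{cor}\label{cor:root}
Assume that $\fb=+\infty$ and that $q_{k+d}\le\rho q_k$ for some $\rho<1$ and all large $k$. Along every high sequence, $Z_1\to+\infty$ in probability under $\P^{n,a_n}$. Equivalently, $\P_{m,k}(Z_n=a_n)/\P(Z_n=a_n)\to0$ for all accessible $(m,k)$ with $m\ge1$.
\end{cor}

\begin{proof}
Condition \eqref{R+} holds. Fix $j,K\ge1$ and $\lambda\in(1/\mu,1)$. Consider the random walk whose steps have the law of $Z_j$ under $\P_{0,d}$. Its span is $d$. By the renewal theorem and the law of large numbers, the sum of $\P_{0,i}(Z_j=N-\fa)$ over $i\in d\N\cap[\sqrt N,\lambda N]$ is bounded below for large $N$ in the support of $q$. So \eqref{eq:move} holds with $\eta=C\rho^{(1-\lambda)N_0/d}$ for large $N_0$. By Lemma \ref{lem:move} and induction on $j$, each variable $Z_j\ind_{\{Z_1\le K\}}$ is tight under $\P^{n,a_n}$.

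The ratios of the statement are bounded by $1/\P(Z_m=k)$. Extract a subsequence along which they all converge, and call the limits $h(m,k)$. By the above tightness, $h(m,k)=\E_{m,k}[h(m+1,Z_{m+1})]$ for $m\ge1$. If $h\not\equiv0$, then setting $h(0,1)=\E[h(1,Z_1)]$ and normalizing gives a limiting martingale. By Lemma \ref{lem:early}, its measure satisfies $\Q(\sup_jS_j\le A)=0$ for every $A$. As in the previous proof, this contradicts Theorem \ref{thm:class}.
\end{proof}

\subsection{A counterexample without regularity}

\begin{theo}\label{thm:counter}
Let $(\rho_k)$ be any sequence of positive numbers. There is an offspring distribution with support $\{2,3,\ldots\}$, with an entire generating function and with $q_k\le\rho_k$ for large $k$, which has the following property. For some high sequence $(z_n)$, the penalization by $\ind_{\{x=z_n\}}$ converges, and $Z_n=z_n$ for all large $n$, $\Q$-a.s.
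\end{theo}

Here $\Theta=[0,+\infty)$, so Lemma \ref{lem:X} shows that this limiting martingale is not a mixture of the $M^\theta$. Hence Theorem \ref{thm:class} fails without \eqref{R}, and the conjecture of \cite{AD} is false as stated.

\begin{proof}
Set $z_0=1$. For $n\ge1$, define
\[
N_{n,0}=4z_{n-1},\qquad N_{n,i}=N_{n,i-1}^{\,n+1}\quad(1\le i\le z_{n-1}),\qquad z_n=\sum_{i=1}^{z_{n-1}}N_{n,i}.
\]
Then $z_1=16$ and $z_n\ge z_{n-1}^2$. Call the integers $N_{n,i}$ with $i\ge1$ \emph{special}, and the other integers $k\ge2$ \emph{ordinary}.

For $k\ge2$ with $k\ne16$, we choose $0<q_k\le\min(\rho_k,1/k!)$ as follows. First give the special values other than 16 a total mass at most $1/4$. Let $\pi_n$ be half the product of the $q_k$ over the special $k\in(16,z_n]$. Then give the ordinary values in $(z_{n-1},z_n]$ a total mass at most $2^{-n-2}\pi_n/z_n$. The remaining mass, which is at least $1/2$, goes to 16. By construction, $\P(Z_n=z_n)\ge\pi_n$.

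Fix $n\ge2$, and write $N_i=N_{n,i}$ and $z=z_{n-1}$. Consider a tree with $Z_n=z_n$ in which no vertex before generation $n$ has an ordinary offspring number larger than $z$. We claim that $Z_{n-1}=z$. Generation sizes increase, so all these offspring numbers belong to $[2,z]\cup\{N_1,\ldots,N_z\}$. Let $r\ge1$ be the largest index such that $N_r$ occurs before generation $n-1$, with $r=0$ if there is none. Then $Z_{n-1}\le N_r^{n-1}$.

We show by downward induction that, for $r<i\le z$, exactly one vertex of generation $n-1$ has $N_i$ children. After removing the vertices already found, the others have $N_1+\cdots+N_i<2N_i$ children in total, so at most one has $N_i$ children. If none had, this total would be at most $N_r^{n-1}N_{i-1}<N_i$, which is false.

The remaining $Z_{n-1}-z+r$ vertices thus have $N_1+\cdots+N_r$ children in total, and at least two each. If $r=0$, this gives $Z_{n-1}=z$. If $r\ge1$, then $Z_{n-1}\ge N_r$, so $2(N_r-z)\le\frac32N_r$. This contradicts $N_r>4z$, and the claim is proved.

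On $\{Z_n=z_n\}$, there are at most $z_n$ vertices before generation $n$. A union bound gives $\P^{n,z_n}(Z_{n-1}\ne z_{n-1})\le2^{-n}$. By the Markov property, $\P^{n,z_n}(Z_m\ne z_m)\le2^{-m}$ for $1\le m\le n$, and so $\P^{n,z_n}$ is within $2^{-m}$ of $\P^{m,z_m}$ in total variation on $\F_m$. The penalization therefore converges, and $\Q(Z_m\ne z_m)\le2^{-m}$. The Borel-Cantelli lemma ends the proof.
\end{proof}

\section{The sub-critical case}\label{sec:sub}

Now let $q$ be sub-critical, and suppose that $f(\zeta)=\zeta$ and $f'(\zeta)<+\infty$ for some $\zeta>1$. As in \cite{AbDe,AD}, we pass to the distribution $\bar q_k=\zeta^{k-1}q_k$, which is super-critical with mean $f'(\zeta)$. Objects associated with $\bar q$ carry a bar.

\begin{theo}
If $\bar q$ satisfies \eqref{R}, the limiting martingales for $q$ are exactly the processes $\zeta^{Z_n-1}\int_{\bar\Theta}\bar M_n^\theta\,\nu(d\theta)$, with a unique probability measure $\nu$. If $\bar q$ satisfies \eqref{R+}, the penalization by $\varphi$ converges if and only if the law of $\bar X_n$ under $\P_n^\varphi$ converges weakly to a probability measure carried by $\bar\Theta$.
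\end{theo}

\begin{proof}
On $\F_n$, the density of $\bar\P$ with respect to $\P$ is $\prod_{|u|<n}\zeta^{k_u-1}=\zeta^{Z_n-1}$. So penalizing $q$ by $\varphi(n,x)$ is the same as penalizing $\bar q$ by $\zeta^{-x}\varphi(n,x)$. Theorems \ref{thm:class} and \ref{thm:crit} then apply.
\end{proof}

\section{Appendix: three technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
The characteristic function of $Z_j/c_j$ converges locally uniformly to that of $W$, which is not a lattice variable. So there are $s\in[\kappa,1)$ and $j_0$, with $1/c_{j_0}<\pi/d$, such that $|f_j(e^{it})|\le s$ for $j\ge j_0$ and $1/c_{j+1}\le|t|\le1/c_j$. Increasing $s$ if necessary, we also have $|f(e^{it})|\le s$ for $1/c_{j_0}\le|t|\le\pi/d$.

Let $g_n(t)=f_n(e^{it})-f_n(0)$. If $j\le n$ and $|f_j(e^{it})|\le s$, then $|g_n(t)|\le2f'_{n-j}(s)\le C\gamma^{n-j}$ by \eqref{eq:gamma}. Choose $\ell$ with $\gamma^\ell\mu<1$. Then
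\[
\int_{-\pi/d}^{\pi/d}|g_n(t)|^\ell\,dt\le\frac2{c_n}+C\sum_{j=0}^n\frac{\gamma^{\ell(n-j)}}{c_j}\le\frac C{c_n}\cdot
\]
The characteristic function of the sum is $(g_n/\P(Z_n>0))^\ell$, and $\P(Z_n>0)\ge1-\kappa$. Fourier inversion gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Fix $K\ge\max(\mu^2,e^4)$ with $q_K>0$. Let $i\le n$ be the largest integer with $K^ic_{n-i}\le y$, and put $N=K^i$ and $c=c_{n-i}$. Then $K^{i/2}\le(K/\mu)^i\le x$, so $N\le x^2$ and $i\le n/2$. By maximality, $y/N\in[c,Kc]$.

We have $Z_i=N$ with probability at least $q_K^N$. Given this, $Z_n$ is a sum of $N$ independent copies of $Z_{n-i}$. We ask the $t$-th partial sum to be within $c/4$ of $ty/N$ for each $t<N$, and the last one to equal $y$. Each of the first $N-1$ terms must then fall in an interval of length $c/2$ contained in $[c/2,(K+1)c]$. The last term must take a prescribed value in that range, congruent to $\fa^{n-i}$ modulo $d$. By \eqref{eq:DS}, all this has probability at least $\delta^N/c\ge\delta^N/c_n$.
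\end{proof}

\begin{lem}\label{lem:renewal}
Assume the $L\log L$ condition and fix $k_0$. There is $\delta>0$ such that, for all large $j$ and all $y\in d\N$ with $x=y/\mu^j$ large enough,
\[
\sum_{i\in d\N,\ k_0\le i\le2x}\P_{0,i}(Z_j=y)\ge\delta\mu^{-j}.
\]
\end{lem}

\begin{proof}
Let $(V_t)$ be the random walk whose steps have the law of $Z_j/\mu^j$ under $\P_{0,d}$. The steps have mean $d$. By the Kesten-Stigum theorem, they are uniformly integrable as $j$ varies. Hence $V_t/t\to d$ in probability uniformly in $j$, and the mean number of visits to an interval of length 1 is bounded uniformly in $j$.

The walk jumps over $I=[x-L,x-1]$ with probability at most $C\sum_{r\ge0}\P(V_1>L-1+r)$. This is at most $1/4$ for a large constant $L$. So, for large $x$, with probability at least $1/2$ the walk visits $I$ at a time $t$ with $k_0\le d(t+1)\le2x$. From any point of $I$ that it can visit, the next step leads exactly to $x$ with probability at least $\delta\mu^{-j}$. Indeed, $d-1$ of the $d$ trees contribute at most $1/2$ in total with probability bounded below, and \eqref{eq:DS} applies to the last one. Summing over $t$ gives the lemma.
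\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD}
R.~Abraham, A.~Bouaziz, and J.-F. Delmas.
\newblock Very fat geometric Galton-Watson trees.
\newblock arXiv:1709.09403, 2017.

\bibitem{ABoD}
R.~Abraham, S.~Boulal, and P.~Debs.
\newblock Penalization of Galton-Watson trees with marked vertices.
\newblock arXiv:2403.00384, 2024.

\bibitem{AbDe}
R.~Abraham and P.~Debs.
\newblock Penalization of Galton-Watson processes.
\newblock {\em Stochastic Process. Appl.}, 130(5):3095--3119, 2020.

\bibitem{AD}
R.~Abraham and J.-F. Delmas.
\newblock Asymptotic properties of expansive Galton-Watson trees.
\newblock {\em Electron. J. Probab.}, 24:no. 15, 1--51, 2019. Section numbers refer to arXiv:1712.04650.

\bibitem{AH}
S.~Asmussen and H.~Hering.
\newblock {\em Branching processes}.
\newblock Birkh\"auser, Boston, 1983.

\bibitem{AN70}
K.~B. Athreya and P.~E. Ney.
\newblock The local limit theorem and some related aspects of super-critical branching processes.
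\newblock {\em Trans. Amer. Math. Soc.}, 152:233--251, 1970.

\bibitem{AN}
K.~B. Athreya and P.~E. Ney.
\newblock {\em Branching processes}.
\newblock Springer, New York, 1972.

\bibitem{Bu}
D.~L. Burkholder.
\newblock Distribution function inequalities for martingales.
\newblock {\em Ann. Probab.}, 1:19--42, 1973.

\bibitem{Co}
H.~Cohn.
\newblock Harmonic functions for a class of Markov chains.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 28:413--422, 1979.

\bibitem{DS}
S.~Dubuc and E.~Seneta.
\newblock The local limit theorem for the Galton-Watson process.
\newblock {\em Ann. Probab.}, 4:490--496, 1976.

\bibitem{Dy}
E.~B. Dynkin.
\newblock Sufficient statistics and extreme points.
\newblock {\em Ann. Probab.}, 6:705--730, 1978.

\bibitem{FW}
K.~Fleischmann and V.~Wachtel.
\newblock Lower deviation probabilities for supercritical Galton-Watson processes.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 43:233--255, 2007.

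\bibitem{Fr}
D.~A. Freedman.
\newblock On tail probabilities for martingales.
\newblock {\em Ann. Probab.}, 3:100--118, 1975.

\bibitem{Li}
T.~Lindvall.
\newblock {\em Lectures on the coupling method}.
\newblock Wiley, New York, 1992.

\bibitem{Lo}
J.-C. Lootgieter.
\newblock La $\sigma$-alg\`ebre asymptotique d'une cha\^ine de Galton-Watson.
\newblock {\em Ann. Inst. H. Poincar\'e Sect. B}, 13(3):193--230, 1977.

\bibitem{LPP}
R.~Lyons, R.~Pemantle, and Y.~Peres.
\newblock Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes.
\newblock {\em Ann. Probab.}, 23:1125--1138, 1995.

\bibitem{Ov}
L.~Overbeck.
\newblock Martin boundaries of some branching processes.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 30(2):181--195, 1994.

\bibitem{RVY}
B.~Roynette, P.~Vallois, and M.~Yor.
\newblock Some penalisations of the Wiener measure.
\newblock {\em Jpn. J. Math.}, 1(1):263--290, 2006.

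\end{thebibliography}

\end{document}
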